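# Best-responding one percent of the time is PPAD-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every constant $\eta>0$ it is PPAD-hard to find a mixed profile of an $N\times N$ bimatrix game in which each player plays a best response with probability at least $\eta$. We also locate the threshold for tractability. Probability about $1/\log_2N$ can be attained in polynomial time, whereas $(\log N)^{-1+\gamma}$ cannot, for any $\gamma>0$, unless PPAD has randomized quasi-polynomial-time algorithms. It follows that equilibrium computation is PPAD-hard in every model whose players optimize against beliefs having constant overlap with the opponent's actual strategy. In particular, the conjecture that strategic robustness makes equilibria easier to compute fails in the worst case.

## 1. Introduction

In a *strategically robust equilibrium*, introduced by Lanzetti, Fricker, Bolognani, Dörfler and Paccagnan [13], each player maximizes her worst-case payoff over an ambiguity set centered at the opponents' strategy. For optimal-transport ambiguity sets, they prove that computing an approximate equilibrium lies in PPAD. They note that the problem becomes a linear program when the ambiguity set contains everything, and they conjecture that robustness "may even facilitate the computation".

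This expresses a wider hope: Nash equilibrium may be hard only because it demands accurate beliefs and flawless play. Hardness for one ambiguity model would leave that hope intact for the next. We therefore study a very weak requirement that underlies all such models.

Let $(A,B)$ be an $N\times N$ game with rational payoffs in $[0,1]$. A strategy is a *$\delta$-best response* if its expected payoff is within $\delta$ of the maximum.

**Definition.** A mixed profile $(p,q)$ is an *$(\eta,\delta)$-partial equilibrium* if $p$ puts mass at least $\eta$ on pure $\delta$-best responses to $q$, and $q$ puts mass at least $\eta$ on pure $\delta$-best responses to $p$.

The remaining mass $1-\eta$ may be placed wherever the algorithm finds convenient.

### Results

**Theorem 1.** For all constants $\eta\in(0,1]$ and $\gamma>0$, finding an $(\eta,N^{-\gamma})$-partial equilibrium is PPAD-complete. Hence so is finding an $(\eta,0)$-partial equilibrium.

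**Theorem 2.**

(a) A $\big(1/(\lfloor\log_2N\rfloor+1),\,0\big)$-partial equilibrium can be found in polynomial time.

(b) Fix $\gamma\in(0,1)$. If a $\big((\log_2N)^{-1+\gamma},\,1/N\big)$-partial equilibrium can be found in randomized quasi-polynomial time, then every problem in PPAD can be solved in randomized quasi-polynomial time.

**Theorem 3.** Fix $\varepsilon\in[0,1)$ and $\gamma>0$.

(a) It is PPAD-hard to find a profile in which each player's mixed strategy is an $N^{-\gamma}$-best response to *some* belief within total variation distance $\varepsilon$ of the opponent's strategy.

(b) Finding an $N^{-\gamma}$-approximate strategically robust equilibrium is PPAD-hard for *every* family of nonempty compact ambiguity sets lying within total variation distance $\varepsilon$ of their centers.

For the 0–1 transport cost used in [13], the problem is thus PPAD-complete at every fixed radius below 1, and polynomial at radius 1. Section 7 also treats other metrics, divergences, risk measures and attitudes to ambiguity.

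### Best previous results

An $(\eta,\delta)$-partial equilibrium is a $(1-\eta+\delta)$-approximate Nash equilibrium. So the theorem of Chen, Deng and Teng [4], building on [6], gives PPAD-hardness when $\eta\ge1-N^{-\gamma}$. Rubinstein [16] gives a quasi-polynomial lower bound for constant $\eta$ sufficiently close to 1, assuming the exponential time hypothesis for PPAD. Golowich [11] gives sharper conditional bounds for vanishing error. To my knowledge, PPAD-hardness was not known for any constant $\eta<1$.

Hardness of additive approximation is unlikely to supply such a result. The sampling argument of Lipton, Markakis and Mehta [14] finds a $(1,\delta)$-partial equilibrium in time $N^{O(\log N/\delta^2)}$. For the same reason, the tolerance $\delta$ in Theorem 1 cannot be made constant unless PPAD has quasi-polynomial-time algorithms.

Constant-gap hardness is known for other relaxations.

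- Daskalakis [5] proves PPAD-hardness of relative well-supported approximation, which constrains every action played.
- Babichenko, Papadimitriou and Rubinstein [3] treat relative approximation with a small constant, and many-player games in which a small fraction of players may fail to optimize. They assume the PCP-for-PPAD conjecture, a proof of which has been announced by OpenAI (see [8]).
- Deng, Li, Wang and Zhang [8] allow any fixed fraction below one of the players to fail. Their number of players grows with that fraction, and their lower bound is quasi-polynomial and assumes the exponential time hypothesis for PPAD.

Theorem 1 concerns two players and uses no PCP theorem or complexity hypothesis.

Hardness results for related robust concepts [9, 10] come from special cases in which the concept is ordinary Nash equilibrium. The tractable concepts of Mazumdar, Panaganti and Shi [15] and of Daskalakis et al. [7] weaken the players' optimization. Theorem 3 shows that weakening their beliefs alone is not enough.

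### Idea of the proof

A pure action can encode the transcript of a short adaptive computation on the opponent's mixed strategy. Best responses are then correct transcripts (Section 2).

We first design a randomized computation that reads a distribution $x$ on words (Section 3). Unless $x$ encodes a solution of a PPAD-hard problem, the computation outputs a word in a set of tiny $x$-mass. The row player runs this computation. The column player samples the row player's words, and his samples form $x$. If both succeed with noticeable probability, the row player cannot avoid $x$, so $x$ encodes a solution.

The main difficulty is that both players need random seeds, although almost all of their play is arbitrary. We force this randomness by induction over scales (Sections 4 and 5). A player whose seeds are spread out at one scale can find the opponent's concentrations at the next scale, and this forces the opponent to spread out further.

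Several ingredients have precedents. Hide-and-seek games are the usual way to force mixing [1, 4, 6]. Our linearization and consistency test follow the Hadamard PCP [2]. Repeated filtering of mass also appears, in a different form, in [8]. Means and quantiles are elicited by the classical quadratic and pinball scoring rules.

## 2. Preliminaries

The reduction uses two published results.

**Fact A** (Rubinstein [17]). There is a constant $\theta>0$ for which the following problem is PPAD-hard. Given rational affine functions
$$h_i(z)=b_i+\sum_{j=1}^dH_{ij}z_j,\qquad |b_i|+\sum_j|H_{ij}|\le1\qquad(i\in[d]),$$
find $z\in[-1,1]^d$ with $(\sigma-z_i)h_i(z)\le\theta$ for all $i\in[d]$ and $\sigma\in\{\pm1\}$.

This is approximate Nash equilibrium in two-action polymatrix games: $z_i$ is player $i$'s mean action, and $(\sigma-z_i)h_i(z)$ is her gain from switching to $\sigma$. We call such a $z$ a *solution*. We may assume that $1/\theta$ is an integer and that $d$ is large.

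**Fact B** (Margulis, Gabber–Galil; see [12, Theorem 8.2]). For every $M$, the 8-regular multigraph on $(\mathbb Z/M)^2$ defined by the maps
$$(x,y)\mapsto(x\pm2y,y),\quad(x\pm(2y+1),y),\quad(x,y\pm2x),\quad(x,y\pm(2x+1))$$
has second eigenvalue at most $5\sqrt2$.

### Programs as games

Let $\Omega$ be a finite set of opposing *messages*, and fix a tolerance $\xi\in(0,1]$. A *query* is a finite list of functions $\varphi_a:\Omega\to[-2,2]$. Against a distribution on $\Omega$, the *score* of answer $a$ is $\mathbb E\varphi_a$. An answer is *legal* if its score is within $\xi$ of the best score.

A *program* is a decision tree whose internal nodes are queries, with one child for each answer. Each leaf carries a message. A leaf is *legal* if every answer on its path is legal.

**Lemma 4.** Consider two programs of depth at most $r$, each querying the other's messages. There is a bimatrix game with payoffs in $[0,1]$, whose actions are their leaves, in which every pure $\delta_0$-best response is legal against the opponent's message distribution. Here $\delta_0=(\xi/2)(\xi/16)^r$.

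*Proof.* Put $\lambda=\xi/16$. A leaf whose path selects $\varphi^{(1)},\varphi^{(2)},\dots$ earns $\frac12+\sum_{j\ge1}\lambda^j\varphi^{(j)}(\omega)$ against a leaf with message $\omega$. Suppose its $j$-th answer is illegal. Switch to the best answer there and continue arbitrarily. This gains more than
$$\lambda^j\xi-4\sum_{i>j}\lambda^i\ \ge\ \lambda^j\xi\left(1-\tfrac4{15}\right)>\delta_0.\qquad\square$$

We use two particular queries.

**Means.** Let $X:\Omega\to[-1,1]$, and let $1/\kappa$ be an integer. The answers are the multiples $e$ of $\kappa/2$ in $[-1,1]$, and $\varphi_e=(2eX-e^2)/3$. The score is a constant minus $(e-\mathbb EX)^2/3$. So any answer scoring within $\kappa^2/4$ of the best satisfies $|e-\mathbb EX|\le\kappa$.

**Quantiles.** Let $Y:\Omega\to\{1,\dots,M\}$ have distribution function $F$, and let $t\in[0,1]$. The answers are $y\in\{1,\dots,M\}$, and
$$\varphi_y=\frac1M\sum_{y'<y}\big(t-\mathbf 1[Y\le y']\big).$$
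The score of $y+1$ exceeds that of $y$ by $(t-F(y))/M$. So a legal $y$ satisfies $F(y-1)-M\xi\le t\le F(y)+M\xi$. Consequently,
$$F(y_1-1)+M\xi<t<F(y_2)-M\xi\ \Longrightarrow\ \text{every legal answer lies in }[y_1,y_2].\tag{1}$$

## 3. A program that avoids its input

Fix an instance of Fact A and a power of four $C\ge4$. Let $I=[d]\sqcup[d]^2$ and $n=|I|$. A *letter* is an element of $I\times\{\pm1\}$. A *word* is a sequence of $L=\log_2(2C)$ letters. Let $\Sigma$ be the set of words, and put $\Lambda=|\Sigma|=(2n)^L$.

For a distribution $x$ on $\Sigma$, write $x(v)$ for the probability of a prefix $v$. For each prefix $v$ of length less than $L$, define $w^v\in\mathbb R^I$ by
$$w^v_c=\Lambda\big(x(v,(c,+1))-x(v,(c,-1))\big).$$
Write vectors in $\mathbb R^I$ as $w=(z,W)$, with $z\in\mathbb R^d$ and $W\in\mathbb R^{d\times d}$. Call $w$ *solved* if clipping $z$ to $[-1,1]^d$ gives a solution. Call $x$ *solved* if some $w^v$ is solved. From a solved $x$ we obtain a solution by trying all prefixes.

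**Proposition 5.** There is a family of programs, indexed by strings of $b=O(L^3\log d)$ bits, that query a distribution on $\Sigma$ and output a word. Each has depth $O(L^2)$ and at most $2^b$ leaves. There is also $\xi_1>0$, with $\log(1/\xi_1)=O(L\log d)$, such that the following holds for every tolerance $\xi\le\xi_1$. For every unsolved $x$ there is a set $G\subseteq\Sigma$ such that:

1. $x(G)<2/C$;
2. for all but a $1/(4C)$ fraction of the strings, every legal leaf outputs a word in $G$.

The rest of this section proves the proposition.

### 3.1 The set $G$

For $w=(z,W)$, assign one *correct sign* to each coordinate, with the convention $\operatorname{sgn}0=+1$:
$$\sigma_i(w)=\begin{cases}-\operatorname{sgn}z_i&\text{if }|z_i|>1,\\ \operatorname{sgn}h_i(z)&\text{otherwise,}\end{cases}\qquad \sigma_{ij}(w)=\operatorname{sgn}\big(\operatorname{clip}_{[-2,2]}(z_iz_j)-W_{ij}\big).$$
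In every case $\sigma_c(w)\,w_c\le2$. The letters $(c,\sigma_c(w))$ are *correct for $w$*.

Let $G_0$ consist of the empty prefix. Let $G_{j+1}$ consist of the extensions of each $v\in G_j$ by a letter correct for $w^v$. Then $|G_j|=n^j$. Put $G=G_L$.

If $(c,\sigma)$ is correct for $w^v$, then $x(v,(c,\sigma))-x(v,(c,-\sigma))\le2/\Lambda$. Summing over $c\in I$ and $v\in G_j$ gives
$$x(G_{j+1})\le\tfrac12x(G_j)+n^{j+1}/\Lambda.$$
Therefore
$$x(G)\le2^{-L}\Big(1+\frac1\Lambda\sum_{j=1}^L(2n)^j\Big)\le3\cdot2^{-L}<\frac2C.$$
This proves item 1.

### 3.2 Finding a correct letter

Put $\tau=\theta/(100d)$. A *scan* of a list of affine functions of $w$ returns two things: a function whose value is within $\tau$ of the largest, and an estimate $e$ within $\tau$ of that function's value. Scanning a single function simply estimates it.

The following *finder* uses $R$ independent vectors $g\in\{\pm1\}^d$, each with four-wise independent uniform coordinates. Each vector needs $O(\log d)$ random bits, by the standard construction from random cubic polynomials over a field of characteristic two. The finder stops at its first output.

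1. Scan the functions $\sigma z_i$, over all $i,\sigma$. If $e>1+\tau$, output $(i,-\sigma)$ for the returned pair.
2. For each of the $R$ vectors $g$:
   - Obtain an estimate $\alpha$ of $\langle g,z\rangle$, and clip it to $[-2d,2d]$.
   - Scan $\sigma((Wg)_i-\alpha z_i)$ over all $i,\sigma$.
   - If $e>8d\tau$, keep the returned $i$, and obtain an estimate $\beta$ of $z_i$, clipped to $[-2,2]$. Then scan $\sigma(\beta z_j-W_{ij})$ over all $j,\sigma$, and output $((i,j),\sigma)$ for the returned pair.
3. Scan $\sigma h_i(z)-b_iz_i-\sum_jH_{ij}W_{ij}$ over all $i,\sigma$, and output the returned $(i,\sigma)$.

**Lemma 6.** Let $w$ be unsolved. With probability at least $1-(13/16)^R$ over the vectors $g$, every execution of the finder outputs a letter correct for $w$.

*Proof.* An output in Step 1 has $\sigma z_i>1$, so it is correct. If Step 1 produces no output, then $\|z\|_\infty\le1+3\tau\le\sqrt2$. Clipping then preserves the accuracy of $\alpha$ and $\beta$, and the clipping in $\sigma_{ij}(w)$ is inactive. Put $E=W-zz^\top$.

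The two lists scanned in Step 2 are within $2\tau$ of $\sigma(Eg)_i$ and of $-\sigma E_{ij}$, respectively. If $e>8d\tau$, then $|(Eg)_i|\ge e-3\tau>5d\tau$, so $\max_j|E_{ij}|>5\tau$. The pair returned by the last scan satisfies
$$-\sigma E_{ij}\ge\max_{j'}|E_{ij'}|-5\tau>0.$$
So every output in Step 2 is correct.

Suppose some entry of $E$, in row $i$, has absolute value at least $26d\tau$. The variable $X=(Eg)_i$ has $\mathbb EX^2=\sum_jE_{ij}^2$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. By the Paley–Zygmund inequality, $|X|\ge13d\tau$ with probability at least $3/16$. This event forces $e\ge13d\tau-4\tau>8d\tau$. So with probability at least $1-(13/16)^R$, no execution reaches Step 3.

Otherwise all entries of $E$ are smaller than $26d\tau$ in absolute value. The functions in Step 3 are then within $26d\tau$ of the gains $(\sigma-z_i)h_i(z)$. Clipping $z$ to the cube changes each gain by at most $12\tau$. Since $w$ is unsolved, the returned pair satisfies
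$$(\sigma-z_i)h_i(z)>\theta-12\tau-52d\tau-\tau>6\tau.$$
If $|z_i|\le1$, this forces $\sigma=\operatorname{sgn}h_i(z)$. If $|z_i|>1$, it forces $\sigma=-\operatorname{sgn}z_i$, because the other sign gives a gain of at most $3\tau\cdot2$. The output is correct in both cases. $\square$

### 3.3 The program

Start with the empty prefix $v$. Run the finder on $w^v$ and append its output to $v$. Do this $L$ times, with fresh vectors each time. Choose $R=O(L)$ so that $L(13/16)^R\le1/(8C)$.

Each $w^v_c$ is the $x$-mean of a function bounded by $\Lambda$. Each scanned function has coefficients, including its constant term, of total absolute value at most $3d$. After division by $3d\Lambda$, it is therefore the mean of a function bounded by 1.

A scan is thus implemented by two queries: one selects a function, and a mean query with $\kappa=\tau/(3d\Lambda)$ estimates it. The scan is accurate whenever both answers score within $\xi_0=\kappa^2/4$ of the best. There are at most $r_0=L(4R+6)$ queries, each with at most $Q=5/\kappa$ answers.

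One issue remains. The choice among nearly tied answers could depend on random bits that are used later. We remove this dependence by random tie-breaking.

Let $T$ be the least power of two with $T\ge8Cr_0Q^2$, and put $\xi_1=\xi_0/(3QT)$. Number the answers to each query from $0$. At the $j$-th query, add $3\xi_1a\,t_j$ to the function of answer $a$, where $t_j$ is a fresh uniform element of $\{0,\dots,T-1\}$.

Consider the *canonical run*, which always selects the first answer of maximum perturbed score. Perturbations lie in $[0,\xi_0]$, so all of its scans are accurate. Its current prefix is independent of the next vectors $g$. By Lemma 6, it outputs a word in $G$ except with probability $1/(8C)$.

In the canonical run, the unperturbed $j$-th query is independent of $t_j$. For two distinct answers, at most one value of $t_j$ puts their perturbed scores within $\xi_1$ of each other. Hence, except with probability $r_0Q^2/T\le1/(8C)$, every query in this run has only one legal answer. In that case the canonical leaf is the only legal leaf. This proves item 2.

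The number of random bits is $b=O(LR\log d)+r_0\log_2T=O(L^3\log d)$. Each program has at most $Q^{r_0}\le2^b$ leaves. This proves Proposition 5. $\square$

## 4. Sampling at every scale

From now on $\eta=1/k$, where $k$ is a power of two. Let $U=\{0,1,2,3\}^m$ be the set of *seeds*, where $4^m\ge C$. The level-$\ell$ *cylinder* $[u]_\ell$ consists of the seeds sharing their first $\ell$ digits with $u$. Put
$$\ell_0=\log_4C,\qquad s_\ell=4^\ell/C.$$

Maps $f_1,\dots,f_D:U\to[0,1)$ form a *sampler* if the following holds for every $\ell$ with $\ell_0\le\ell\le m$. Let $\nu$ be a distribution on $U$ giving each level-$\ell$ cylinder probability at most $1/s_\ell$. Let $J\subseteq[0,1]$ be a union of at most $4s_\ell$ intervals, with measure at least $\eta/4$. Then, with $a$ uniform in $[D]$,
$$\Pr_{u\sim\nu,\ a}[f_a(u)\in J]>\frac4{\eta C}.\tag{2}$$

**Lemma 7.**

(a) If $C>64k^2$, there is an explicit sampler with $D$ depending only on $k$ and $C$.

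(b) If $C>64k^2m$, a random construction with $D=O(km\log C)$ is a sampler with probability at least $1/2$.

*Proof.* (a) Identify $U$ with $(\mathbb Z/2^m)^2$, letting the $j$-th digit be the pair of $j$-th least significant bits. A prefix of length $\ell$ is then a residue modulo $2^\ell$. The maps in Fact B commute with reduction modulo $2^\ell$.

Add eight copies of the identity to those maps. At every level, the resulting random walk has all nontrivial eigenvalues in $[0,0.95]$. Choose $t$ with $0.95^t\sqrt C\le\eta/16$. Let $\psi_a$ range over the $D=16^t$ compositions of $t$ maps. Let $f_a(u)\in[0,1)$ be the number whose base-four digits are $\psi_a(u)$.

Under $\nu$, the distribution of the $\ell$-digit prefix has Euclidean norm at most $\sqrt C\,2^{-\ell}$. By Cauchy–Schwarz, after the walk it is within $0.95^t\sqrt C\le\eta/16$ of uniform in the sum norm.

Divide $[0,1)$ into $4^\ell$ equal cells. The cells contained in $J$ have total measure at least
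$$\eta/4-8s_\ell4^{-\ell}=\eta/4-8/C\ge\eta/8.$$
The probability in (2) is therefore at least $\eta/16$, which exceeds $4/(\eta C)$.

(b) For each level $\ell$, put $s=s_\ell$ and divide $[0,1)$ into $64ks$ equal cells. Take $D_0$ independent uniformly random maps from $\ell$-digit prefixes to left endpoints of cells. The sampler consists of these maps for all levels.

Fix a set of $s$ prefixes and a set of $8s$ cells. The number of (prefix, map) pairs landing in these cells is binomial with mean $sD_0/(8k)$. By Chernoff's bound, it is below half its mean with probability at most $\exp(-sD_0/(64k))$. There are at most $(\mathrm eC)^s(8\mathrm ek)^{8s}$ choices of the two sets. For a suitable $D_0=O(k\log C)$, the probability that any choice fails at this level is at most $1/(2m)$.

Suppose no choice fails at any level. Every admissible $J$ contains at least $16s-8s=8s$ cells. Every distribution with atoms at most $1/s$ is a mixture of uniform distributions on $s$-element sets. There are at most $m$ levels, so the probability in (2) is at least $1/(16km)$. This exceeds $4/(\eta C)$. $\square$

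## 5. The reduction

Let $m$ be the least integer with $4^m\ge\max(2^b,C\Lambda)$. Then $m=O(L^3\log d)$. Fix a sampler and put
$$\xi=\min(\xi_1,\ \eta\,16^{-m-1}).$$
Order seeds lexicographically, so that cylinders are intervals. Order words arbitrarily.

The row player's message consists of her seed, $D$ *reported seeds*, and one word. The column player's message consists of his seed, $D$ reported seeds, and $D$ *reported words*. Their programs are as follows.

1. **Hide (both players).** One query chooses the player's seed $u\in U$. Its function is
$$\varphi_u=-\frac1{mD}\sum_{a=1}^D\operatorname{lcp}(u,y_a).$$
Here $y_1,\dots,y_D$ are the opponent's reported seeds, and $\operatorname{lcp}$ is the length of the longest common prefix.
2. **Seek (both players).** For each $a\in[D]$, query the $f_a(u)$-quantile of the opponent's seed, and report the answer.
3. **Copy (column player).** For each $a\in[D]$, query the $f_a(u)$-quantile of the row player's word, and report the answer.
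4. **Avoid (row player).** Run the program of Proposition 5 indexed by the first $b$ bits of $u$. Each query function is averaged over the column player's $D$ reported words. The output is her word.

Lemma 4 turns these programs into a game. Let $(p,q)$ be an $(\eta,\delta_0)$-partial equilibrium of it. Each player then puts mass at least $\eta$ on legal leaves.

A player's *random reported seed* is obtained by drawing a leaf from that player's entire mixed strategy, and then choosing one of its $D$ reported seeds uniformly. Define the column player's random reported word in the same way, and let $x$ be its distribution. Step 4 runs against $x$. We will show that $x$ is solved.

### 5.1 Hiding and seeking

**Lemma 8 (hiding).** Let $\pi$ be the distribution of the opponent's random reported seed. The seed $u$ of any legal leaf satisfies $\pi([u]_\ell)\le2\cdot4^{-\ell}$ for all $0\le\ell\le m$.

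*Proof.* The seed minimizes $\sum_{j=1}^m\pi([u]_j)$ to within $\zeta=m\xi$. Put $S_\ell=\sum_{j=\ell}^m\pi([u]_j)$. Compare $u$ with the seed obtained by replacing all digits after position $\ell$ by uniform digits. For $\ell<m$ this gives
$$S_{\ell+1}\le\tfrac13\pi([u]_\ell)+\zeta=\tfrac13(S_\ell-S_{\ell+1})+\zeta.$$
Hence $S_{\ell+1}-\zeta\le(S_\ell-\zeta)/4$. Also $S_0=1+S_1\le4/3+\zeta$. Therefore
$$\pi([u]_\ell)\le S_\ell\le\tfrac43\,4^{-\ell}+\zeta\le2\cdot4^{-\ell}.\qquad\square$$

For $\ell_0\le\ell\le m$, call a player *$\ell$-spread* if there is a distribution $\nu$ on that player's legal leaves such that:

- the player's mixed strategy is at least $(\eta/2)\nu$ pointwise;
- under $\nu$, the seed lies in each level-$\ell$ cylinder with probability at most $1/s_\ell$.

**Lemma 9 (seeking).** Suppose a player is $\ell$-spread. Let $Z$ be a union of at most $4s_\ell$ intervals of seeds that contains the opponent's seed with probability at least $3\eta/8$. Then the player's random reported seed lies in $Z$ with probability greater than $2/C$. For the column player, the same holds with words in place of seeds.

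*Proof.* Take the intervals to be disjoint. Let $F$ be the distribution function of the opponent's seed or word. It has $M\le4^m$ possible values. Replace each interval $[y_1,y_2]$ of $Z$ by the possibly empty real interval
$$\big(F(y_1-1)+M\xi,\ F(y_2)-M\xi\big).$$
There are at most $4s_\ell\le4^m$ of these. Their union $J$ has measure at least $3\eta/8-2\cdot16^m\xi\ge\eta/4$.

By (1), a legal leaf with $f_a(u)\in J$ has its $a$-th report in $Z$. By (2), the required probability exceeds $(\eta/2)\cdot4/(\eta C)=2/C$. $\square$

Only legal leaves are counted in this proof. The remaining mass can add reports in $Z$, but it cannot cancel any. This is why the argument works when best responses are a small minority.

**Lemma 10 (spreading).** Both players are $m$-spread.

*Proof.* Both are $\ell_0$-spread, since $s_{\ell_0}=1$. It suffices to show, for $\ell<m$, that if one player is $\ell$-spread then the other is $(\ell+1)$-spread.

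Put $s=s_{\ell+1}=4s_\ell$. For a level-$(\ell+1)$ cylinder $K$, let $\mu(K)$ be the other player's mass on legal leaves with seed in $K$. If
$$\sum_K\min\Big(\mu(K),\frac\eta{2s}\Big)\ge\frac\eta2,$$
we can select legal mass exactly $\eta/2$, with at most $\eta/(2s)$ in each cylinder. Normalizing it gives the required $\nu$.

Suppose instead that the sum is less than $\eta/2$. Call $K$ *heavy* if $\mu(K)>\eta/(2s)$. There are fewer than $s$ heavy cylinders, and the other cylinders carry legal mass less than $\eta/2$. The union $Z$ of the heavy cylinders therefore carries legal mass greater than $\eta/2$.

Let $\pi$ be the distribution of the $\ell$-spread player's random reported seed. Lemma 9 gives $\pi(Z)>2/C$. But each heavy cylinder contains the seed of a legal leaf, so Lemma 8 gives
$$\pi(Z)\le s\cdot2\cdot4^{-\ell-1}=2/C.$$
This is a contradiction. $\square$

### 5.2 Extracting a solution

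Suppose $x$ is unsolved, and let $G$ be the set from Proposition 5.

The row player is $m$-spread, so her distribution $\nu$ gives each seed at most $C$ times its uniform probability. The exceptional strings in Proposition 5 thus have $\nu$-probability at most $1/4$. Under $p$, her word therefore lies in $G$ with probability at least $(\eta/2)(3/4)=3\eta/8$.

The set $G$ is a union of at most $\Lambda\le s_m$ singletons, and the column player is $m$-spread. Lemma 9 gives $x(G)>2/C$, contradicting Proposition 5. Hence $x$ is solved, and we can compute a solution from $q$.

### 5.3 Size of the game

Each program has at most $4^{m(2D+1)}$ leaves and depth $O(D+L^2)$. Since $k\le C$ in both cases of Lemma 7, we have $\log(1/\xi)=O(L^3\log d)$.

Duplicate actions until both players have the same number $N$ of actions and $N^{-\gamma}\le\delta_0$. Merging duplicates preserves partial equilibria. For fixed $\gamma$ we can take
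$$\log N=O\big((D+L^2)L^3\log d\big).\tag{3}$$
Construction takes time polynomial in $N$ and the input length. Decoding is also polynomial in the length of the given profile.

**Proof of Theorem 1.** Decrease $\eta$, if necessary, to the form $1/k$. Let $C$ be the least power of four exceeding $64k^2$, and use Lemma 7(a). Then $L$ and $D$ are constants, so (3) gives $N=d^{O(1)}$. This proves hardness. Membership holds because an exact Nash equilibrium is a partial equilibrium, and finding one lies in PPAD [4]. $\square$

**Proof of Theorem 2(b).** Let $k$ be the least power of two with $k\ge(\log d)^{10/\gamma}$. Let $C$ be the least power of four with $C\ge(kd)^3$. Then $L=O(\log d)$ and $m=O(\log^4d)$, so $C>64k^2m$ for large $d$.

Lemma 7(b) gives $D=O(k\log^5d)$. Pad so that $1/N\le\delta_0$. For large $d$, (3) gives
$$\log_2N=O(k\log^9d)\le k^{1+\gamma}.$$
Thus $N$ is quasi-polynomial in $d$, and $(\log_2N)^{-1+\gamma}\ge1/k$. Whenever the random maps form a sampler, a correct output of the assumed algorithm solves the instance of Fact A. Solutions can be checked, so repetition boosts the success probability. $\square$

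## 6. The algorithm

**Proof of Theorem 2(a).** In this section put $k=\lfloor\log_2N\rfloor+1$. Say that row $i$ *accepts* column $j$ if $i$ is a best response to some $q$ with $q_j\ge1/k$. Define acceptance by columns symmetrically. Each acceptance is a linear feasibility problem.

If $i$ and $j$ accept each other, the two witnessing distributions form a $(1/k,0)$-partial equilibrium. So it suffices to prove that such a pair exists.

Suppose it does not. Apply the minimax theorem to the 0–1 matrix recording which rows accept which columns. Either there is a distribution on columns of which every row accepts mass at most $1/2$, or there is a distribution on rows under which every column is accepted with probability at least $1/2$. In the second case every column accepts mass at most $1/2$, because acceptance is never mutual. By symmetry, assume the first case.

Draw $k$ columns independently from that distribution. The probability that some row accepts all of them is at most $N2^{-k}<1$. But a best response to their empirical distribution always accepts all of them. This is a contradiction. $\square$

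## 7. Robust equilibria

Let $\mathcal B(q)$ be the row player's ambiguity set around $q$. In a $\delta$-approximate strategically robust equilibrium [13], $p$ maximizes $\min_{\tilde q\in\mathcal B(q)}p^\top A\tilde q$ to within $\delta$, and the analogous condition holds for the column player.

**Proof of Theorem 3.** (a) Put $\delta=N^{-\gamma}$ and $\eta=(1-\varepsilon)/2$. Given a profile $(p,q)$ as in the statement, find witnessing beliefs $\tilde p,\tilde q$ by linear programming.

By Markov's inequality, $p$ puts mass at least $1-\eta$ on pure $(\delta/\eta)$-best responses to $\tilde q$. Hence $\tilde p$ puts mass at least $1-\eta-\varepsilon=\eta$ on them. The same holds for the column player, so $(\tilde p,\tilde q)$ is an $(\eta,\delta/\eta)$-partial equilibrium. For large $N$ we have $\delta/\eta\le N^{-\gamma/2}$, and Theorem 1 applies.

(b) In a $\delta$-approximate robust equilibrium, no deviation gains more than $\delta$ against every belief in $\mathcal B(q)$. That is,
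$$\max_{p'}\ \min_{\tilde q\in\operatorname{conv}\mathcal B(q)}(p'-p)^\top A\tilde q\le\delta.\tag{4}$$
By the minimax theorem, $p$ is a $\delta$-best response to some $\tilde q\in\operatorname{conv}\mathcal B(q)$. This belief is within total variation distance $\varepsilon$ of $q$. The column player is symmetric, so part (a) applies. $\square$

### Other ambiguity models

The proof uses only (4). It therefore also covers players who maximize the best case over $\mathcal B(q)$, maximize a mixture of the best and worst cases, or minimize worst-case regret over $\mathcal B(q)$. Admissible ambiguity sets include:

- contamination sets $\{(1-\varepsilon)q+\varepsilon q':q'\text{ arbitrary}\}$, for any fixed $\varepsilon<1$;
- Kullback–Leibler balls of any fixed radius $\rho$, by the Bretagnolle–Huber inequality $\mathrm{TV}\le\sqrt{1-\exp(-\rho)}$;
- the sets $\{\tilde q:\tilde q\le q/\alpha\}$ defining conditional value-at-risk at any fixed level $\alpha\in(0,1]$, for which $\mathrm{TV}\le1-\alpha$.

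Hardness at inverse-polynomial accuracy also extends to general transport metrics. Suppose the actions form a metric space of size $\mathrm{poly}(N)$, with $N$ given points at pairwise distance at least $\Delta$. Let the Wasserstein radius be at most $(1-c)\Delta/2$, for a constant $c>0$.

Identify the given points with the actions of a hard game. Let $r$ send each point to a nearest given point. Define the row payoff of $a$ against $a'$ as $\frac12(A_{r(a),r(a')}+\mathbf 1[r(a)=a])$, and define the column payoff likewise. A $\delta$-best response puts mass at most $2\delta$ outside the given points, and $r$ maps it to a $2\delta$-best response to the image of the belief. Moving mass from a given point to a point with a different image covers distance at least $\Delta/2$. So, after applying $r$, beliefs are within total variation distance $1-c+2\delta$ of the truth. Theorem 3(a) applies.

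### Radii tending to one

Theorem 2(a) shows that the problem in Theorem 3(a) becomes easy at radius about $1-1/\log_2N$: condition each strategy on its best responses, and use the original strategies as beliefs. The particular pessimistic model of [13] stays hard beyond this radius, for a simpler reason. Its adversary can be lured onto a decoy.

**Proposition 11.** For total variation balls, finding an exact strategically robust equilibrium is PPAD-hard for every polynomial-time computable rational radius $\varepsilon(N)<1$.

*Proof.* Put $\beta=1-\varepsilon$, and start with an $n\times n$ game $(A,B)$. Give each player an action $\bot$ and actions $(a,b)$, where $a\in[n]\cup\{\star\}$ and $b=\pm1$. Call $(a,b)$ *real* if $a\in[n]$. Put $A_{a\star}=0$. The row payoff of $(a,b)$ against $(a',b')$ is
$$\mathbf 1[a\in[n]]\,(A_{aa'}-2b')+b\big(\mathbf 1[a'\in[n]]-\beta/2\big)+10\cdot\mathbf 1[a'=\star].$$
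Its payoff against $\bot$ is $-b\beta/2-10$. The action $\bot$ always pays one less than $(\star,+1)$, so it is never played. Define column payoffs symmetrically using $B$. Rescaling to $[0,1]$ does not change the equilibria.

By the minimax theorem, each equilibrium strategy is a best response to one of its own worst-case beliefs. A player's payoff is lowest against $\bot$ and highest against the $\star$ actions. So a worst-case belief moves mass $\varepsilon$ to $\bot$, taking it from the $\star$ actions first. The row player's belief thus gives real actions mass $\min(q(\text{real}),\beta)$.

If $q(\text{real})>\beta/2$, the row player always chooses $b=+1$. The column player then strictly prefers $\star$, so $q(\text{real})=0$, a contradiction. If $q(\text{real})<\beta/2$, she always chooses $b=-1$. Then $q(\text{real})=1$, again a contradiction.

Hence $q(\text{real})=\beta/2$, and symmetrically $p(\text{real})=\beta/2$. Both beliefs are then exact on real actions. Conditioning on real actions gives a Nash equilibrium of $(A,B)$, which is PPAD-hard to find [4]. $\square$
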